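# Weakly rigid monoidal categories of finite rank are rigid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal C$ be a closed abelian monoidal category with semisimple unit, finitely many simple objects, and all objects of finite length. We prove that $\mathcal C$ is rigid if and only if every simple object $L$ admits a nonzero morphism $L\otimes Y\to\mathbf 1$ for some $Y$. No braiding, pivotal structure, semisimplicity of $\mathcal C$ or exactness of $\otimes$ is assumed. In particular, every finite semisimple weakly rigid category is rigid, which answers a question of Etingof and Penneys. The proof applies a Perron–Frobenius maximum principle to the parametrised mate of the associator.

## 1. Introduction

A monoidal category is *rigid* if every object has a left and a right dual. Often only a weaker duality is available. A *Grothendieck–Verdier category* [BD] is a monoidal category with an object $K$, an anti-equivalence $D$, and natural isomorphisms
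$$\operatorname{Hom}(A\otimes B,K)\cong\operatorname{Hom}(A,DB).$$
It is an *r-category* if $K=\mathbf 1$. For semisimple categories, being an r-category is the *weak rigidity* of Bakalov and Kirillov [BK, §5.3]. It is a property of the fusion rules alone, whereas rigidity is on its face a nondegeneracy condition on the associator.

### Previous results

- Etingof and Penneys proved that a semisimple **braided** r-category of moderate growth is rigid [EP, Corollary 1.3], answering a question from [BK].
- They also showed that this fails without a braiding, but their counterexamples have infinitely many simple objects. They asked whether every *finite* semisimple weakly rigid category is rigid [EP, Question 3.1], and noted that this is open even for categorifications of based rings. They obtained positive results in special cases, such as categories of endomorphisms of an infinite von Neumann factor [EP, §3].
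- McRae [M2], presenting an argument generated by ChatGPT at the prompting of B. Gui, removed semisimplicity in the braided case. In particular, a locally finite abelian **pivotal braided** r-category with simple unit and finitely many simple objects is rigid [M2, Corollary 1.2]. This proved Huang's rigidity conjecture for self-contragredient $C_2$-cofinite vertex operator algebras.
- Without a braiding, rigidity is known to pass from the simple objects to all objects of finite length [CMSY], [SY, Theorem A.2].

The proofs of the main theorems of [EP] and [M2] use the braiding to produce $n!$ linearly independent endomorphisms of $X^{\otimes n}$. They do not apply to unbraided categories.

### New results

An abelian category has *finite rank* if all its objects have finite length and it has finitely many simple objects up to isomorphism. A monoidal category is *closed* if all the functors $Y\otimes-$ and $-\otimes Y$ have right adjoints.

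For example, the category of finite-dimensional modules over a finite-dimensional algebra, with any bilinear right exact monoidal structure, is closed and of finite rank. We do not need a ground field or enough projectives.

**Theorem A.** *Let $\mathcal C$ be a closed abelian monoidal category of finite rank whose unit object is semisimple. Then $\mathcal C$ is rigid if and only if*

> **(P)** *for every simple object $L$ there is an object $Y$ and a nonzero morphism $L\otimes Y\to\mathbf 1$.*

Call $X$ *flat* if $X\otimes-$ is exact. When there are enough flat objects, a weaker condition suffices.

**Theorem B.** *Let $\mathcal C$ be a closed abelian monoidal category of finite rank with simple unit. Then $\mathcal C$ is rigid provided that*

> **(T)** *for every simple $L$ there is $Y$ such that $\mathbf 1$ is a composition factor of $L\otimes Y$, and*
>
> **(F)** *every simple object is a subquotient of a flat object.*

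The first corollary answers [EP, Question 3.1].

**Corollary 1.** *Over any field, every finite semisimple weakly rigid monoidal category is rigid. In particular, over an algebraically closed field, a finite semisimple monoidal category whose Grothendieck ring is a fusion ring is a fusion category.*

The second removes the braiding and the pivotal structure from [M2, Corollary 1.2]. It also replaces the hypothesis $K=\mathbf 1$ by a necessary and sufficient condition.

**Corollary 2.** *Let $\mathcal C$ be an abelian Grothendieck–Verdier category of finite rank.*

1. *If $K=\mathbf 1$ and $\mathbf 1$ is semisimple, then $\mathcal C$ is rigid.*
2. *If $\mathbf 1$ is simple, then $\mathcal C$ is rigid if and only if $K\otimes K\ne0$.*

**Corollary 3.** *Let $V$ be a simple $\mathbb Z_{\ge0}$-graded $C_2$-cofinite vertex operator algebra, not necessarily isomorphic to its contragredient $V'$. Its category of grading-restricted generalized modules is rigid if and only if $V'\boxtimes V'\neq0$.*

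**Corollary 4.** *Let $\mathcal C$ be a closed abelian monoidal category of finite rank with simple unit and biexact tensor product. Then $\mathcal C$ is rigid if and only if $0$ and $\mathcal C$ are its only Serre subcategories that are two-sided tensor ideals. In particular, rigidity depends only on the Grothendieck ring with its basis of simple objects.*

The case $V\cong V'$ of Corollary 3 is due to [M2]. The results of [EP] and [M2] for braided categories with infinitely many simple objects are not covered by our theorems. Section 7 shows that our hypotheses cannot be dropped.

### Method

We transport the associator across the adjunction between the tensor product and an internal hom. The result, a *parametrised mate* in the sense of Cheng, Gurski and Riehl [CGR], is a map
$$[Y,A]\otimes B\longrightarrow [Y,A\otimes B].$$
Taking mates does not preserve invertibility, and invertibility of this mate is exactly the existence of a dual of $Y$. Taking mates does preserve composition, so the pentagon axiom survives as a multiplicative identity for these maps.

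That identity makes the size of the image of the mate a superharmonic function on the finite set of simple objects. Such a function must be harmonic, and this forces the mate to be injective. A second, subharmonic, function gives surjectivity.

Perron–Frobenius arguments are standard for categories already known to be rigid [EGNO]. Related extremal arguments prove projectivity statements in [Sk] and [KMMZ]. Here $\otimes$ is not known to be exact, so there is no Grothendieck ring to begin with. The proof works because every failure of exactness gives an inequality in the same direction.

**Conventions.** We suppress associators and unitors. As in [EGNO], a *right dual* ${}^*Y$ comes with maps $Y\otimes{}^*Y\to\mathbf 1$ and $\mathbf 1\to{}^*Y\otimes Y$. A *left dual* $Y^*$ comes with maps $Y^*\otimes Y\to\mathbf 1$ and $\mathbf 1\to Y\otimes Y^*$. We write $\mathcal C^{\rm rev}$ for $\mathcal C$ with the reversed tensor product, and $[A:L]$ for the multiplicity of a simple object $L$ in $A$.

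## 2. The mate of the associator

Let $\mathcal C$ be a closed abelian monoidal category. Then $\otimes$ is additive and right exact in each variable. Write $R_Y=[Y,-]$ for the right adjoint of $Y\otimes-$, and $\varepsilon^Y_A\colon Y\otimes R_YA\to A$ for the counit. The functor $R_Y$ is left exact.

A *lax module functor* is an additive functor $F\colon\mathcal C\to\mathcal C$ with a natural transformation $s_{A,B}\colon FA\otimes B\to F(A\otimes B)$ such that
$$s_{A,\mathbf 1}=\mathrm{id},\qquad s_{A,B\otimes B'}=s_{A\otimes B,B'}\circ(s_{A,B}\otimes B').\tag{1}$$
For example, $X\otimes-$ is one, with $s=\mathrm{id}$. If $F$ is one, then so is $F(A\otimes-)$, with structure maps $s_{A\otimes B,B'}$.

Define $s^Y_{A,B}\colon R_YA\otimes B\to R_Y(A\otimes B)$ as the unique morphism with
$$\varepsilon^Y_{A\otimes B}\circ(Y\otimes s^Y_{A,B})=\varepsilon^Y_A\otimes B.\tag{2}$$
This is the mate of the associator, with parameter $Y$, in the sense of [CGR, §2.4]. The next lemma is standard. Parts (a) and (b) are instances of the compatibility of mates with composition [KS, CGR].

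**Lemma 2.1.**

(a) *$(R_Y,s^Y)$ is a lax module functor.*

(b) *Under the identification $R_{Z\otimes Y}=R_YR_Z$, we have $s^{Z\otimes Y}_{A,B}=R_Y(s^Z_{A,B})\circ s^Y_{R_ZA,B}$.*

(c) *If $s^Y_{\mathbf 1,Y}$ is invertible, then $R_Y\mathbf 1$ is a right dual of $Y$. Conversely, if $Y$ has a right dual, then every $s^Y_{A,B}$ is invertible.*

*Proof.* (a) Naturality and the first equation of (1) follow from (2). Both sides of the second equation have transpose $\varepsilon^Y_A\otimes B\otimes B'$.

(b) The counit of the composite adjunction is $\varepsilon^{Z\otimes Y}_A=\varepsilon^Z_A\circ(Z\otimes\varepsilon^Y_{R_ZA})$. By naturality of $\varepsilon^Y$ and two uses of (2), the transpose of the right-hand side is
$$\varepsilon^Z_{A\otimes B}\circ(Z\otimes s^Z_{A,B})\circ(Z\otimes\varepsilon^Y_{R_ZA}\otimes B)=\varepsilon^{Z\otimes Y}_A\otimes B.$$

(c) Put $X=R_Y\mathbf 1$ and $e=\varepsilon^Y_{\mathbf 1}\colon Y\otimes X\to \mathbf 1$. Let $\eta\colon\mathbf 1\to R_YY$ be the transpose of $\mathrm{id}_Y$, and put $c=(s^Y_{\mathbf 1,Y})^{-1}\eta\colon\mathbf 1\to X\otimes Y$. By (2),
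$$(e\otimes Y)(Y\otimes c)=\varepsilon^Y_Y(Y\otimes\eta)=\mathrm{id}_Y.$$
For the other zigzag $z=(X\otimes e)(c\otimes X)$, the interchange law gives
$$e\,(Y\otimes z)=e\,(e\otimes Y\otimes X)(Y\otimes c\otimes X)=e.$$
Hence $z=\mathrm{id}_X$ by the universal property of $e$.

Conversely, if $Y$ has a right dual, we may take $R_Y={}^*Y\otimes-$ with counit given by evaluation. Then $s^Y$ is the identity. ∎

## 3. Numerical lemmas

A nonzero nonnegative square matrix $M$ is *irreducible* if no nonempty proper set $J$ of indices has $M_{ij}=0$ for all $i\in J$, $j\notin J$. Equivalently, for all $i,j$ some power of $M$ has positive $(i,j)$ entry.

The Perron–Frobenius theorem then provides $\lambda>0$, a strictly positive column vector $d$ and a strictly positive row vector $r$ with
$$Md=\lambda d,\qquad rM=\lambda r.$$
These vectors span the right and left $\lambda$-eigenspaces.

**Lemma 3.1.** *Let $M$ be irreducible.*

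(a) *(Maximum principle.) If a real vector $f$ satisfies $Mf\le\lambda f$ entrywise, or $Mf\ge\lambda f$ entrywise, then $Mf=\lambda f$.*

(b) *A nonnegative matrix $N$ that commutes with $M$ and has a strictly positive row is irreducible.*

*Proof.* (a) We have $r(Mf-\lambda f)=0$, and $r$ is strictly positive.

(b) The matrix $N$ preserves the eigenspaces of $M$, so $Nd=\mu d$ and $rN=\mu' r$. Computing $rNd$ in two ways gives $\mu=\mu'$. For any set $J$ of indices,
$$\sum_{i\in J}\sum_j r_iN_{ij}d_j=\mu\sum_{i\in J}r_id_i=\sum_i\sum_{j\in J}r_iN_{ij}d_j.$$
Suppose $J$ is nonempty and $N_{ij}=0$ whenever $i\in J$, $j\notin J$. The displayed equality gives $N_{ij}=0$ whenever $i\notin J$, $j\in J$. So the index of the strictly positive row lies in $J$, and therefore every index does. ∎

Now let $\mathcal C$ be an abelian category of finite rank. Given a positive number $d(L)$ for each simple $L$, put $d(A)=\sum_L[A:L]\,d(L)$. This function is additive on short exact sequences and positive on nonzero objects.

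**Lemma 3.2.** *Let $F\colon\mathcal C\to\mathcal C$ be additive.*

(a) *If $F$ is left exact or right exact, then $d(FA)\le\sum_L[A:L]\,d(FL)$.*

(b) *If $F$ preserves monomorphisms and epimorphisms, then $d(FA)\ge\sum_L[A:L]\,d(FL)$.*

*Proof.* A short exact sequence gives a complex $FA'\to FA\to FA''$. In case (a) it is exact in the middle, so $d(FA)\le d(FA')+d(FA'')$. In case (b) the first map is monic and the second is epic, so $d(FA)\ge d(FA')+d(FA'')$. Now use induction on length. ∎

## 4. Invertibility of the mate

Throughout this section, $\mathcal C$ is a closed abelian monoidal category of finite rank with simple unit, and it satisfies (T).

A *test object* is an object $G$ that has every simple object as a direct summand. It need not be semisimple. Every object is a direct summand of some test object.

For a test object $G$, consider the matrix indexed by simple objects
$$M_{L,L'}=[L\otimes G:L'].$$
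Its row indexed by $\mathbf 1$ is strictly positive. Its column indexed by $\mathbf 1$ is also strictly positive. Indeed, by right exactness, every composition factor of $L\otimes Y$ occurs in $L\otimes Y'$ for some composition factor $Y'$ of $Y$. So the object $Y$ in (T) may be taken simple, and then it is a summand of $G$.

Thus $M$ is irreducible. Let $\lambda$ and $d$ be its Perron–Frobenius eigenvalue and column eigenvector, and extend $d$ additively to all objects. Both depend on $G$. The eigenvector equation says that $d(L\otimes G)=\lambda d(L)$ for simple $L$. Lemma 3.2(a), applied to $-\otimes G$, gives
$$d(A\otimes G)\le\lambda\, d(A)\qquad\text{for every object }A.\tag{3}$$

**Proposition 4.1.** *Let $(F,s)$ be a lax module functor that preserves monomorphisms, and let $\iota\colon X\to F\mathbf 1$ be a monomorphism. Then*
$$\varphi_B=s_{\mathbf 1,B}\circ(\iota\otimes B)\colon\ X\otimes B\longrightarrow FB$$
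*is a monomorphism for every $B$. Moreover, $d(X\otimes G)=\lambda d(X)$ for every test object $G$ and its associated $d$ and $\lambda$.*

*Proof.* Let $EB\subseteq FB$ be the image of $\varphi_B$. Then $E$ is an additive functor with $E\mathbf 1\cong X$. It preserves monomorphisms because it is a subfunctor of $F$. It preserves epimorphisms because it is a quotient of $X\otimes-$.

By (1),
$$\varphi_{A\otimes B}=s_{A,B}\circ(\varphi_A\otimes B).$$
So $\varphi_{A\otimes B}$ factors through the epimorphism $X\otimes A\otimes B\to EA\otimes B$. This gives an epimorphism
$$EA\otimes B\twoheadrightarrow E(A\otimes B).\tag{4}$$

Fix a test object $G$, and put $f(L)=d(EL)$ for simple $L$. Using Lemma 3.2(b), then (4), then (3), we obtain
$$(Mf)(L)\ \le\ d\big(E(L\otimes G)\big)\ \le\ d(EL\otimes G)\ \le\ \lambda f(L).$$
By Lemma 3.1(a), all three inequalities are equalities for every $L$. Taking $L=\mathbf 1$ gives
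$$d(EG)=d(X\otimes G)=\lambda d(X).$$
Hence the kernel of the epimorphism $X\otimes G\to EG$ is zero, so $\varphi_G$ is monic.

Finally, any $B$ is a direct summand of a test object $G$. Then $\varphi_B$ is a direct summand of $\varphi_G$, so it is monic. ∎

**Proposition 4.2.** *Every object $[Y,\mathbf 1]$ is flat. The flat objects are closed under finite direct sums, tensor products, subobjects and quotients.*

*Proof.* In Proposition 4.1, the functor $X\otimes-$ is a subfunctor of $F$. It therefore preserves monomorphisms, so $X$ is flat. Taking $F=R_Y$ and $X=R_Y\mathbf 1$ proves the first claim.

Closure under direct sums and tensor products is clear. Let $X$ be flat and $X'\subseteq X$. Apply Proposition 4.1 to $F=X\otimes-$ and the subobject $X'$. We find that $X'$ is flat and that
$$0\to X'\otimes B\to X\otimes B\to (X/X')\otimes B\to0$$
is exact for every $B$. The first two terms are exact functors of $B$, so the third is too, by the nine lemma. ∎

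**Proposition 4.3.** *Suppose in addition that every simple object is flat. If $(F,s)$ is a left exact lax module functor, then $s_{\mathbf 1,B}$ is invertible for every $B$.*

*Proof.* Fix a test object $G$, and put $f(L)=d(FL)$ for simple $L$.

Since $L$ is flat, the lax module functor $F(L\otimes-)$ preserves monomorphisms. Apply Proposition 4.1 to it, with $X=FL$. We find that $s_{L,G}\colon FL\otimes G\to F(L\otimes G)$ is monic and that $d(FL\otimes G)=\lambda f(L)$. Together with Lemma 3.2(a), this gives
$$\lambda f(L)=d(FL\otimes G)\ \le\ d\big(F(L\otimes G)\big)\ \le\ (Mf)(L).$$
By Lemma 3.1(a), equality holds throughout, so the monomorphism $s_{L,G}$ is invertible. Take $L=\mathbf 1$ and pass to direct summands of $G$. ∎

## 5. Proofs of the theorems

### Proof of Theorem B

By (F) and Proposition 4.2, every simple object is flat. Proposition 4.3, applied to $F=R_Y$, and Lemma 2.1(c) show that every object $Y$ has a right dual.

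To obtain left duals, we check that $\mathcal C^{\rm rev}$ also satisfies (F) and (T). The functor $-\otimes Y$ has the left adjoint $-\otimes{}^*Y$, so it is left exact, hence exact. This gives (F) for $\mathcal C^{\rm rev}$.

Let $S$ be the direct sum of the simple objects, and put
$$M_{L,L'}=[L\otimes S:L'],\qquad N_{L,L'}=[S\otimes L:L'].\tag{5}$$
The functors $S\otimes-$ and $-\otimes S$ are both exact. So $MN$ and $NM$ both have entries $[S\otimes L\otimes S:L']$, and the two matrices commute.

The matrix $M$ is irreducible, and the row of $N$ indexed by $\mathbf 1$ is strictly positive. By Lemma 3.1(b), $N$ is irreducible. Hence, for each simple $L$, the unit is a composition factor of $S^{\otimes n}\otimes L$ for some $n$. This is (T) for $\mathcal C^{\rm rev}$.

The first paragraph, applied to $\mathcal C^{\rm rev}$, now gives left duals in $\mathcal C$. ∎

### Proof of Theorem A when the unit is simple

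For any unit, rigidity implies (P): the evaluation $L\otimes{}^*L\to\mathbf 1$ is nonzero by the zigzag identity.

Assume (P). A nonzero morphism to the simple object $\mathbf 1$ is epic, so (T) holds and Proposition 4.2 applies. Let $\mathcal F\subseteq\mathcal C$ be the full subcategory of flat objects. It is a monoidal subcategory closed under direct sums and subquotients. So it is abelian of finite rank with simple unit, its inclusion is exact, and its simple objects are simple in $\mathcal C$.

The category $\mathcal F$ is also closed. Indeed, images and finite sums of flat objects are flat. So every object of $\mathcal C$ has a largest flat subobject, through which all morphisms from flat objects factor. The largest flat subobjects of the two internal homs of $\mathcal C$ are then internal homs for $\mathcal F$.

For each simple object $L$ of $\mathcal C$, put $Y_L=[L,\mathbf 1]$. It lies in $\mathcal F$ by Proposition 4.2. The counit
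$$L\otimes Y_L\to\mathbf 1\tag{6}$$
is nonzero, because the morphism provided by (P) factors through it.

Applying this to the simple objects that lie in $\mathcal F$ shows that $\mathcal F$ satisfies (T). It satisfies (F) by construction. By Theorem B, $\mathcal F$ is rigid.

Now let $L$ be any simple object of $\mathcal C$. The object $Y_L$ has a left dual $Y_L^*$ in $\mathcal F$, and this is also a left dual in $\mathcal C$. So (6) corresponds to a nonzero morphism $L\to Y_L^*$. Thus $L$ is a subobject of a flat object. Hence $\mathcal C$ satisfies (F), and Theorem B shows that it is rigid. ∎

### Proof of Theorem A in general

Assume (P), and write $\mathbf 1=\bigoplus_i\mathbf 1_i$ with each $\mathbf 1_i$ simple. On $\operatorname{End}(\mathbf 1)$, tensor product and composition agree. So $\mathbf 1_i\otimes\mathbf 1_i\cong\mathbf 1_i$, and $\mathbf 1_i\otimes\mathbf 1_j=0$ for $i\ne j$. As in [EGNO, §4.3], this gives a decomposition
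$$\mathcal C=\bigoplus_{i,j}\mathcal C_{ij},\qquad \mathcal C_{ij}=\mathbf 1_i\otimes\mathcal C\otimes\mathbf 1_j.$$
The product $\mathcal C_{ij}\otimes\mathcal C_{kl}$ lies in $\mathcal C_{il}$ and is zero unless $j=k$.

Each $\mathcal C_{ii}$ is a monoidal category of finite rank with simple unit $\mathbf 1_i$. Taking $(i,i)$-components shows that it is closed and satisfies (P). So it is rigid, by the case already proved. Duals in $\mathcal C_{ii}$ are also duals in $\mathcal C$.

Put $\mathcal C_i=\bigoplus_l\mathcal C_{il}$, and let $Y\in\mathcal C_{ij}$ be nonzero. Apply (P) to a simple quotient of $Y$ and take components. This gives a nonzero $Z\in\mathcal C_{ji}$ and an epimorphism $Y\otimes Z\to\mathbf 1_i$.

The functor $R_Y$ sends $\mathcal C_i$ to $\mathcal C_j$ and vanishes on $\mathcal C_k$ for $k\ne i$. For $A\in\mathcal C_i$, the epimorphism $Y\otimes Z\otimes A\to A$ factors through $\varepsilon^Y_A$, so $\varepsilon_A^Y$ is epic. Therefore $R_Y$ is faithful on $\mathcal C_i$, and so it reflects monomorphisms, epimorphisms and isomorphisms there. The same argument, applied to the nonzero object $Z$, gives these properties for $R_Z$ on $\mathcal C_j$.

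The objects $Z\otimes Y\in\mathcal C_{jj}$ and $Y\otimes Z\in\mathcal C_{ii}$ have right duals. By Lemma 2.1(b) and (c), the composites
$$R_Y(s^Z_{A',B})\circ s^Y_{R_ZA',B}\qquad\text{and}\qquad R_Z(s^Y_{A,B})\circ s^Z_{R_YA,B}$$
are invertible for all $A'\in\mathcal C_j$, $A\in\mathcal C_i$ and $B\in\mathcal C$.

The first composite shows that $R_Y(s^Z_{A',B})$ is epic. Hence $s^Z_{A',B}$ is epic for all $A'\in\mathcal C_j$. In the second composite, $s^Z_{R_YA,B}$ is therefore both monic and epic, so it is invertible. It follows that $R_Z(s^Y_{A,B})$ is invertible, and hence so is $s^Y_{A,B}$.

For $A\in\mathcal C_k$ with $k\ne i$, the source and target of $s^Y_{A,B}$ are both zero. So $s^Y$ is invertible, and $Y$ has a right dual by Lemma 2.1(c). Taking direct sums, every object has a right dual.

Finally, $U=Z\otimes Y$ is nonzero, because $Y\otimes Z\otimes Y$ surjects onto $Y$. The evaluation for its left dual in $\mathcal C_{jj}$ gives a nonzero morphism $(U^*\otimes Z)\otimes Y\to\mathbf 1$. So $\mathcal C^{\rm rev}$ satisfies (P), and the same argument provides left duals. ∎

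## 6. Consequences

**Proof of Corollary 1.** Linear functors between finite semisimple categories have adjoints, so the category is closed. Its unit is semisimple. Weak rigidity gives, for each simple $L$, an object $Y$ such that $L\otimes Y$ and $\mathbf 1$ have a common nonzero summand. So (P) holds and Theorem A applies. ∎

**Proof of Corollary 2.** We have natural isomorphisms
$$\operatorname{Hom}(A,DB)\cong\operatorname{Hom}(A\otimes B,K)\cong\operatorname{Hom}(B,D^{-1}A).$$
They give $D\mathbf 1\cong K\cong D^{-1}\mathbf 1$. They also show that $\mathcal C$ is closed:
$$\operatorname{Hom}\big(Y,D(A\otimes D^{-1}B)\big)\cong\operatorname{Hom}(Y\otimes A,B)\cong\operatorname{Hom}\big(A,D^{-1}(DB\otimes Y)\big).$$
For simple $L$, the isomorphism $L\cong DD^{-1}L$ corresponds to a nonzero morphism
$$L\otimes D^{-1}L\to K.\tag{7}$$
When $K=\mathbf 1$ this is (P), which proves part 1.

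For part 2, the object $K\cong D\mathbf 1$ is simple, so (7) is epic. For every $Y$,
$$\operatorname{Hom}(K\otimes Y,\mathbf 1)\cong\operatorname{Hom}(K\otimes Y,D^{-1}K)\cong\operatorname{Hom}(K\otimes K\otimes Y,K)\cong\operatorname{Hom}(K\otimes K,DY).$$
So $K\otimes K\ne0$ if and only if there is a nonzero morphism $K\otimes Y\to\mathbf 1$ for some $Y$. Such a morphism exists if $\mathcal C$ is rigid. Conversely, if one exists, it is epic, and the composite
$$L\otimes D^{-1}L\otimes Y\twoheadrightarrow K\otimes Y\twoheadrightarrow\mathbf 1$$
verifies (P). ∎

**Proof of Corollary 3.** The grading-restricted generalized $V$-modules form a finite abelian monoidal category with unit $V$. This is proved in [Hu]; see [M1, §2] for the $\mathbb Z_{\ge0}$-graded setting. It is a Grothendieck–Verdier category with $K=V'$ by [ALSW, Theorem 2.12]. Apply part 2 of Corollary 2. ∎

**Proof of Corollary 4.** Suppose $\mathcal C$ is rigid. A nonzero Serre tensor ideal contains a simple object $L$. It therefore contains the quotient $\mathbf 1$ of $L\otimes{}^*L$, and so it contains every object.

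Conversely, suppose there is no nonzero proper Serre tensor ideal. The matrices $M$ and $N$ of (5) commute, and $MN$ has entries $[S\otimes L\otimes S:L']$.

Let $J$ be a nonempty set of simple objects that contains all composition factors of $S\otimes L\otimes S$ for every $L\in J$. Both $S\otimes L$ and $L\otimes S$ are summands of $S\otimes L\otimes S$. So the objects whose composition factors lie in $J$ form a two-sided Serre tensor ideal, and $J$ contains every simple object.

Thus $MN$ is irreducible. The matrix $M$ commutes with $MN$ and has a strictly positive row, so it is irreducible by Lemma 3.1(b). This gives (T), with $Y$ a tensor power of $S$. Condition (F) holds by biexactness, so Theorem B applies. ∎

Theorem B also gives the following statement. For finite tensor categories it is a form of the theorem of Coulembier, Stroiński and Zorman [CSZ] that simple algebras are exact. The proof below does not use projective objects.

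**Corollary 5.** *Let $\mathcal D$ be a rigid abelian monoidal category of finite rank, and let $A\ne0$ be an algebra in $\mathcal D$ with no nonzero proper two-sided ideal. Then the category of $A$-bimodules in $\mathcal D$ is rigid.*

*Proof.* The bimodule category is closed, with internal homs given by the usual equalisers, and its unit $A$ is simple. Each simple bimodule is a quotient of $A\otimes X\otimes A$ for some simple $X\in\mathcal D$, so the bimodule category has finite rank. It satisfies (F), because $(A\otimes X\otimes A)\otimes_A-\cong A\otimes X\otimes-$ is exact.

Let $L$ be a simple bimodule, and let $L^*$ be its left dual in $\mathcal D$. The left action gives a nonzero algebra morphism $A\to L\otimes L^*$, which is also a morphism of left $A$-modules. Its kernel is an ideal, hence zero. So there is an embedding of bimodules
$$A\otimes A\hookrightarrow L\otimes L^*\otimes A\cong L\otimes_A(A\otimes L^*\otimes A).$$
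Since $A$ is a quotient of $A\otimes A$, condition (T) holds. ∎

## 7. The hypotheses are needed

**Finite rank.** The linearised category of $\mathfrak{sl}_2$-crystals is a semisimple r-category with simple unit, and it is not rigid [EP, §3.1].

**Semisimple unit.** Finite-dimensional modules over $R=k[x]/(x^2)$, with $\otimes_R$, form a closed category of finite rank. It satisfies (P), since $k$ embeds in $R$. It is not rigid, since $k\otimes_R-$ is not exact.

**The condition $K\otimes K\ne0$.** Take finite-dimensional vector spaces graded in degrees $0$ and $1$, with the graded tensor product truncated above degree $1$. This is a finite semisimple symmetric Grothendieck–Verdier category with simple unit, where $(DB)_i=B_{1-i}^*$. The object $K$ is the line in degree $1$, and $K\otimes K=0$.

**The direction of the arrow in (P), and the hypothesis (F).** The following finite symmetric category has simple unit, and every simple $L$ admits a monomorphism $\mathbf 1\to L\otimes Y$. It is not rigid.

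Let $k$ have characteristic $2$. Let $\mathcal A$ be the category of pairs $(W,Q)$, where $W$ is a finite-dimensional $k[\mathbb Z/2]$-module and $Q\subseteq W$ is a free submodule such that $\mathbb Z/2$ acts trivially on $W/Q$. Morphisms are module maps preserving the chosen submodules. The tensor product is
$$(W,Q)\otimes(W',Q')=(W\otimes W',\ Q\otimes W'+W\otimes Q').$$
Free modules are injective, so every object is a direct sum of copies of $\mathbf 1=(k,0)$ and $P=(k[\mathbb Z/2],k[\mathbb Z/2])$. We have
$$\operatorname{End}(P)=k[x]/(x^2),\qquad\operatorname{Hom}(\mathbf 1,P)=k\sigma,\qquad\operatorname{Hom}(P,\mathbf 1)=0,$$
where $\sigma$ is the inclusion of the socle.

Let $\mathcal C$ be the category of linear functors from $\mathcal A^{\rm op}$ to finite-dimensional vector spaces, with Day convolution. It is finite and closed, and the Yoneda embedding $\mathcal A\to\mathcal C$ is monoidal. The simple objects of $\mathcal C$ are $\mathbf 1$ and
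$$L=\operatorname{coker}\big((x,\sigma)\colon P\oplus\mathbf 1\to P\big).$$

The morphism $(x,\sigma)\otimes P$ is a map of free modules whose image, $\operatorname{soc}(P)\otimes P$, is free of rank one. So in $\mathcal A$ it is a split epimorphism followed by a split monomorphism with complement $P$. Therefore $L\otimes P\cong P$ in $\mathcal C$, and $\sigma$ embeds $\mathbf 1$ in $L\otimes P$.

On the other hand, every $Y$ is a quotient of a direct sum of copies of $\mathbf 1$ and $P$. So $L\otimes Y$ is a quotient of a direct sum of copies of $L$ and $P$, and it has no nonzero morphism to $\mathbf 1$. Thus (T) holds, (P) fails, and $\mathcal C$ is not rigid.
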